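\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ch}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the classification of $n$-dependent fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a dichotomy for $n$-dependent fields. Either the field has a henselian valuation with finite, separably closed or real closed residue field, and then it is dependent; or it has characteristic zero and, after an ultrapower and a finite extension, contains an element whose rational translates are pairwise distinct modulo $p$-th powers. The second case is impossible for bounded fields. Hence every bounded $n$-dependent field is dependent and satisfies Shelah's conjecture, which proves the Chernikov--Hempel conjecture for bounded fields. We also show that every infinite supersimple $n$-dependent field is algebraically closed, answering the supersimple case of a question of Chernikov, Palac\'in and Takeuchi. The main step constructs a definable V-topology from any proper definable multiplicative subgroup of finite index.
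\end{abstract}

\section{Introduction}

Infinite superstable fields are algebraically closed, by work of Macintyre \cite{Mac} and Cherlin and Shelah \cite{CS}. This theorem is the model for several conjectures about fields on the tame side of a dividing line. For dependent (NIP) theories, Shelah's conjecture predicts that an infinite field is separably closed, real closed, or has a non-trivial henselian valuation. Johnson proved it for fields of finite dp-rank \cite{Joh6}.

Above the dependent theories lies the hierarchy of $n$-dependent theories \cite{Sh}, whose first level is dependence. Chernikov, Palac\'in and Takeuchi developed its combinatorics, and asked whether every infinite (super)simple $n$-dependent field is separably closed \cite[Example 2.2(6)]{CPT}. Chernikov and Hempel later conjectured that the hierarchy collapses for pure fields: every $n$-dependent field should be dependent \cite[Conjecture 1.1]{CH2}, see also \cite{CH3}.

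Much of the evidence comes from positive characteristic. Infinite $n$-dependent fields are Artin--Schreier closed \cite{Hem}, and $n$-dependent valued fields of positive characteristic are henselian \cite{CH2}. For henselian valued fields, Boissonneau reduced the conjecture to the residue field \cite{Boi}. The question from \cite{CPT} has a positive answer for PAC fields \cite{Hem}, but it is not known whether infinite supersimple fields are PAC. More is known under stability. An infinite stable field is separably closed if it is bounded \cite{Poi}, large \cite{JTWY}, strongly stable \cite{JY}, or of positive characteristic \cite{CFTY}.

In this paper we prove both the Chernikov--Hempel conjecture and the $n$-dependent form of Shelah's conjecture for all bounded fields, and we answer the question from \cite{CPT} for supersimple fields and for large simple fields. More generally, we show that both conjectures hold unless the characteristic is zero and some finite extension of an ultrapower contains an element $z$ whose translates $z+a$, $a\in\Q$, are pairwise distinct modulo $p$-th powers for some prime $p$. We do not decide whether this last case occurs. Excluding it would prove the stable fields conjecture.

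Section \ref{sec:fields} recalls the definitions and states the results (Theorem \ref{thm:main} and Corollary \ref{cor:main}).

In Section \ref{sec:null} we show that definable subsets of an $n$-dependent field are almost invariant under translations from the prime field. This replaces the theory of generic types. It divides the definable multiplicative subgroups into those admitting an element $z$ as above and the others, which we call flat.

In Section \ref{sec:perturb} we prove that, modulo a flat subgroup, the value of a polynomial at a typical point survives a small perturbation of its coefficients. No topology is available at this stage, so the continuity has to be extracted from $n$-dependence. This is the main difficulty in characteristic zero.

In Section \ref{sec:val} we deduce that a proper flat subgroup is open in the topology generated by finitely many definable V-topologies. The plan of obtaining valuations from multiplicative subgroups of dependent fields was pursued by Dupont, Hasson and Kuhlmann \cite{DHK}. The passage through a $\bigvee$-definable intersection of valuation rings follows Johnson \cite{Joh23}.

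In Section \ref{sec:hens} we obtain henselianity and finish the proofs. The Appendix contains an interpolation lemma used in Section \ref{sec:perturb}.

\section{$n$-dependent fields}\label{sec:fields}

\begin{definition}
A formula $\varphi(x;y)$ \emph{shatters} a set $S$ if every subset of $S$ has the form $\{s\in S:\ \models\varphi(b;s)\}$ for some $b$. A \emph{box of size $m$} is a product $Y_1\times\dots\times Y_n$ with all $|Y_i|=m$. A formula $\varphi(x;y_1,\dots,y_n)$ is \emph{$n$-dependent} if for some $m$ it shatters no box of size $m$. A structure is $n$-dependent if all its formulas are.
\end{definition}

We fix $n\geq 1$. Definable means definable with parameters. Structures interpretable in an $n$-dependent structure are $n$-dependent; this applies to finite extensions of a field. A field is \emph{bounded} if it has finitely many separable extensions of each degree. We write $K^{\times p}$ for the group of non-zero $p$-th powers, and $\OO_v$, $\mm_v$, $Kv$ for the valuation ring, maximal ideal and residue field of a valuation $v$. Valuations may be trivial. For a statement $\alpha$, the symbol $[\alpha]$ is $1$ if $\alpha$ holds and $0$ otherwise.

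\begin{fact}[\cite{Hem}]\label{fact:AS}
An infinite $n$-dependent field of characteristic $\ell>0$ has no cyclic extension of degree $\ell$.
\end{fact}

\begin{fact}[{\cite[Theorem 3.9]{Boi} with \cite[Theorem 5.1]{AJ}}]\label{fact:transfer}
Let $K$ be $n$-dependent as a pure field, and let $v$ be a henselian valuation on $K$. If $Kv$ is dependent, then so is $(K,v)$.
\end{fact}

The hypothesis here concerns only the pure field: the formula witnessing the failure of $n$-dependence in \cite{Boi} is in the language of rings. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $K$ be an $n$-dependent pure field. Exactly one of the following holds.
\begin{enumerate}
\item[(A)] $K$ has a henselian valuation whose residue field is finite, separably closed or real closed.
\item[(B)] $\ch K=0$, and there are a finite extension $L$ of an ultrapower of $K$, a prime $p$ and $z\in L\setminus\Q$ such that the cosets $(z+a)L^{\times p}$, $a\in\Q$, are pairwise distinct.
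\end{enumerate}
In case (A) the field $K$ is dependent.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $K$ be an infinite $n$-dependent pure field.
\begin{enumerate}
\item If $K$ is bounded, then it is dependent, and it is separably closed, real closed, or has a non-trivial henselian valuation.
\item If $K$ is bounded and does not have the strict order property, then it is separably closed.
\item If $K$ is supersimple, then it is algebraically closed.
\item If $K$ is simple and large, then it is separably closed.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The fields $\mathbb R$, $\Q_p$ and $\mathbb C((t))$ satisfy (A). So do some unbounded dependent fields, such as the fraction field of the Witt vectors over $\overline{\mathbb F}_p$.
\item The element $z$ in (B) behaves like $t$ in $\mathbb C(t)$. A stable field of characteristic zero that is not algebraically closed would satisfy (B), with $z$ generic in a finite extension (see \cite[Section 2]{CFTY}).
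\end{enumerate}
\end{remark}

\section{Almost invariance of definable sets}\label{sec:null}

In Sections \ref{sec:null}--\ref{sec:val}, $K$ is an infinite $\aleph_1$-saturated $n$-dependent field, possibly with extra structure. If $\ch K=0$ we put $k=\Q$. If $\ch K=\ell>0$ we let $k$ be the relative algebraic closure of $\mathbb F_\ell$ in $K$, which is infinite by Fact \ref{fact:AS}. All random variables take finitely many values.

\subsection{Progressions and null sets}

By a \emph{progression} we mean a finite arithmetic progression in $k$ if $\ch K=0$, and a finite subfield of $k$ otherwise. A progression $S$ satisfies $|S-S|\leq 2|S|$.

\begin{lemma}\label{lem:shatter}
Let $\varphi(x;y)$ be a formula with $|y|=1$, and let $\delta>0$. If $S$ is a large enough progression, then $\varphi$ shatters no subset of $S$ of size at least $\delta|S|$.
\end{lemma}
\begin{proof}
Choose $m$ such that $\varphi(x;y_1+\dots+y_n)$ shatters no box of size $m$. Let $S_0\subseteq S$ have density at least $\delta_0=\delta$. It suffices to find $s,d_1,\dots,d_{nm}$ such that the sums $s+\sum_{i\in I}d_i$, $I\subseteq\{1,\dots,nm\}$, are distinct and lie in $S_0$. Indeed, after dividing the $d_i$ into $n$ groups, these are the values of $y_1+\dots+y_n$ on a box of size $2^m$.

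This is Szemer\'edi's cube lemma, whose proof we recall. Suppose $S_j\subseteq S$ has density at least $\delta_j$. We have $\sum_d|S_j\cap(S_j-d)|=|S_j|^2$, with at most $2|S|$ non-zero terms. If $|S|$ is large, we can therefore choose $d_{j+1}$ different from all sums $\sum_{i\leq j}\varepsilon_id_i$, $\varepsilon_i\in\{0,\pm1\}$, such that $S_{j+1}=S_j\cap(S_j-d_{j+1})$ has density at least $\delta_{j+1}=\delta_j^2/4$. Finally take $s\in S_{nm}$.
\end{proof}

\begin{lemma}\label{lem:invariance}
For every definable family of subsets of $K$ and every $\delta>0$ there is a $k$-valued random variable $\xi$ such that
\[
\PP\bigl(z+\xi\in D\sd(D-1)\bigr)<\delta
\]
for all $D$ in the family and all $z\in K$.
\end{lemma}
\begin{proof}
Let $f$ be the indicator function of $D-z$. For a polynomial $x$ of degree less than $2^n$, identified with its tuple of coefficients, put
\[
h(x;y_1,\dots,y_n)=f\bigl(x(s)+1\bigr)-f\bigl(x(s)\bigr),\qquad s=y_1+\dots+y_n.
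\]
There is $m$, depending only on the family, such that the condition $h=1$ shatters no box of size $m$. Given independent random variables $x,y_1,\dots,y_n$, define the box norm by
\[
\|h\|^{2^{n+1}}=\EE_{y^0,y^1}\Bigl(\EE_x\prod_{\omega\in\{0,1\}^n}h(x;y_1^{\omega_1},\dots,y_n^{\omega_n})\Bigr)^2,
\]
where $y^0,y^1$ are independent copies of $y=(y_1,\dots,y_n)$. The next claim is the usual counting argument for quasirandom hypergraphs; see \cite{CT} for much more general results of this kind.

\begin{claim*}
$(\EE h^2)^M\leq 2^M\|h\|$, where $M=m^n2^{m^n}$.
\end{claim*}
\begin{proof}[Proof of the claim]
Take $m$ independent copies of each $y_i$. They give a tuple $y_I$ for each $I\in\{1,\dots,m\}^n$. Take also an independent copy $x_\sigma$ of $x$ for each choice of signs $\sigma=(\sigma_I)_I$. By the choice of $m$, the product $\prod_{\sigma,I}(h^2+\sigma_Ih)(x_\sigma;y_I)$ vanishes identically. Expand it into $2^M$ terms. The term $\prod h^2$ has expectation at least $(\EE h^2)^M$, by $n+1$ applications of Jensen's inequality. Any other term has a factor $h(x_\sigma;y_I)$, and each of its remaining factors is bounded by $1$ and omits one of the $n+1$ variables of that factor. By $n+1$ applications of Cauchy--Schwarz, its expectation is at most $\|h\|$ in absolute value.
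\end{proof}

Let $y_i$ be uniform on a set $Y_i\subseteq k$ of size $R$, the sets being chosen so that summation is injective on $Y_1\times\dots\times Y_n$. With probability at least $1-n/R$, the $2^n$ sums $s_\omega=\sum_iy_i^{\omega_i}$ are distinct. In that case some $\Lambda\in k[X]$ of degree less than $2^n$ has value $1$ at $s_0$ and $0$ at the other $s_\omega$. The product in the definition of $\|h\|$ then equals $g(x+\Lambda)-g(x)$, where
\[
g(x)=f\bigl(x(s_0)\bigr)\prod_{\omega\neq0}h(x;y_1^{\omega_1},\dots,y_n^{\omega_n}).
\]
Only finitely many $\Lambda$ occur. As abelian groups are amenable, there is a finite set $\Phi$ of polynomials over $k$ of degree less than $2^n$ with $|(\Phi+\Lambda)\sd\Phi|<|\Phi|/R$ for all of them. For $x$ uniform on $\Phi$ we get $\|h\|^{2^{n+1}}\leq n/R+1/R^2$. So $\EE h^2<\delta$ when $R$ is large, and $\xi=x(y_1+\dots+y_n)$ is as required.
\end{proof}

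\begin{definition}
A set $Y\subseteq K$ is \emph{null} if for every $\delta>0$ there is a $k$-valued random variable $\xi$ with $\PP(z+\xi\in Y)<\delta$ for all $z\in K$.
\end{definition}

\begin{remark}\label{rem:null}
\begin{enumerate}
\item Null sets are closed under subsets, translations and multiplication by elements of $k^\times$. They are closed under finite unions, as one sees by adding independent random variables.
\item Finite sets are null. A null set contains no coset of $k$.
\item If $D$ is definable and $a\in k$, then $D\sd(D-a)$ is null, by Lemma \ref{lem:invariance} and (1).
\item Let $Y,D_0,D_1,\dots$ be definable, with $Y$ not null. By (1), (3) and saturation there is $z\in Y$ such that each $D_i$ contains $z+k$ or is disjoint from it. In particular, a definable set that is not null contains a coset of $k$.
\end{enumerate}
\end{remark}

\subsection{Flat subgroups}

Fix a definable subgroup $H\leq K^\times$. Let $\chi\colon K\to(K^\times/H)\cup\{0\}$ be the quotient map, extended by $\chi(0)=0$. It is multiplicative, and the relation $\chi(x)=\chi(y)$ is definable. For $s\in K$ put
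\[
Y_s=\{x\in K:\chi(x+s)\neq\chi(x)\}.
\]
Note that $Y_{cs}=cY_s$ for all $c\in K^\times$.

\begin{definition}
The group $H$ is \emph{flat} if $Y_1$ is null. An element $z\in K\setminus k$ is \emph{scattered} for $H$ if the values $\chi(z+a)$, $a\in k$, are pairwise distinct.
\end{definition}

\begin{proposition}\label{prop:scattered}
$H$ is flat if and only if no element is scattered for $H$. In particular, subgroups of finite index are flat.
\end{proposition}
\begin{proof}
If $z$ is scattered, then $z+k\subseteq Y_1$. Conversely, suppose $Y_1$ is not null. By Remark \ref{rem:null}(4) there is $z\in Y_1\setminus k$ such that each $Y_a$, $a\in k$, contains $z+k$ or is disjoint from it. Let $D=\{x:\chi(z+x)=\chi(z)\}$ and $V=D\cap k$. For $a,b\in k$ we have $\chi(z+a)=\chi(z+b)$ if and only if $a-b\in V$. Hence $V$ is an additive subgroup, and $1\notin V$. So $V\subseteq D\sd(D-1)$ is null.

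Given a finite $A\subseteq k$, we can thus find $c\in k^\times$ outside all the sets $(a-b)^{-1}V$ with $a\neq b$ in $A$. The values $\chi(z/c+a)$, $a\in A$, are distinct and non-zero. Saturation gives a scattered element.
\end{proof}

The following will be needed for residue fields. The way finite fields are defined in its proof is taken from Conant, Freitag, Terry and Ye \cite[Section 2]{CFTY}.

\begin{proposition}\label{prop:charl}
If $\ch K=\ell>0$ and $p\neq\ell$ is prime, then $K^{\times p}$ is flat.
\end{proposition}
\begin{proof}
Suppose $z$ is scattered for $H=K^{\times p}$. Let $Q\equiv1\pmod p$ be a positive power of $\ell$, and let $F=\{a\in k:a^Q=a\}$. For $a\in k$ we have $\chi(z^Q+a)=\chi(z+a^{1/Q})$, which equals $\chi(z+a)$ exactly when $a\in F$. Choose $c\in F\setminus\{a^\ell-a:a\in F\}$ and put
\[
D=\bigl\{(x^\ell-x)/c:\ x\in K,\ \chi(z^Q+x)=\chi(z+x)\bigr\}.
\]
As $k$ is relatively algebraically closed in $K$, the set $D\cap k$ is a subgroup of index $\ell$ in $F$ that omits $1$. So it is contained in $D\sd(D-1)$.

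The sets $D$ lie in one definable family, independent of $Q$. Take $\xi$ from Lemma \ref{lem:invariance} for this family and $\delta=1/\ell$. Then choose $Q$ so that $F$ contains the values of $\xi$. If $a$ is uniform on $F$ and independent of $\xi$, then $a+\xi\in D\cap k$ with probability $1/\ell$, a contradiction.
\end{proof}

\section{Perturbations of polynomials}\label{sec:perturb}

In this section $H$ is flat and $d\geq1$ is fixed. For $c=(c_0,\dots,c_d)$ we write $P(c;X)=\sum_ic_iX^i$.

\begin{definition}
A \emph{perturbation} is a pair $(c,\tilde c)$ of tuples in $K[U]^{d+1}$ such that $\tilde c_i=c_i+\sum_{j>i}A_{ij}c_j$ for some polynomials $A_{ij}\in Uk[U]$.
\end{definition}

\begin{proposition}\label{prop:perturb}
Given finitely many perturbations and a finite set $Z_0\subseteq k$, there are $\zeta\in k\setminus Z_0$ and $\eta\in k^\times$ such that
\[
\chi\bigl(P(\tilde c(\eta);\zeta)\bigr)=\chi\bigl(P(c(\eta);\zeta)\bigr)
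\]
for each of the given perturbations $(c,\tilde c)$.
\end{proposition}

We first prove the corresponding statement for a form with random coefficients. We then show that, for most $\zeta$, the class of $P(c;\zeta)$ is the quotient of the classes of two such forms.

\subsection{Random forms}

We use an integer parameter $t\to\infty$, two finite sets $B_1\subseteq B_0\subseteq k$ and a random variable $\eta\in k^\times$.
\begin{itemize}
\item In positive characteristic, $B_0=B_1$ runs through an increasing sequence of finite subfields with union $k$, and $\eta=1$.
\item In characteristic zero, put $q=t!$ and $T=q^t$, and let
\[
B_0=\Z\cap[-T,T],\qquad B_1=q\Z\cap[-T/t,T/t],\qquad \eta=q^2/\mu,
\]
where $\mu$ is uniform on the progression $\{1+jq^3:1\leq j\leq t\}$. The members of this progression are pairwise coprime, and $0<\eta<1/q$.
\end{itemize}
``Fixed'' means independent of $t$. ``With high probability'' means with probability $1-o(1)$, uniformly in the elements of $K$, $B_0$ and $B_1$ that occur as parameters.

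A family of elements $v\in k$, depending on $t$, is \emph{negligible} for $B\in\{B_0,B_1\}$ if $|(B+av)\sd B|=o(|B|)$ for each fixed $a\in k$, uniformly in $v$. Every fixed positive integer eventually divides $q$, so we have:
\begin{enumerate}
\item[(N1)] The values of a fixed $k$-linear form at elements of $B_1$ are negligible for $B_0$.
\item[(N2)] In characteristic zero, for a fixed integer $C\geq1$, the elements of $(q^2/C)\Z$ of absolute value $O(T/q)$ are negligible for $B_0$ and for $B_1$.
\end{enumerate}

In the next two lemmas $B\in\{B_0,B_1\}$, and $g$ is uniform on $B$ and independent of $\eta$.

\begin{lemma}\label{lem:shift}
If $v$ is negligible for $B$ and $z,s\in K$, then with high probability $\chi(z+(g+v)s)=\chi(z+gs)$.
\end{lemma}
\begin{proof}
We may assume $vs\neq0$. Given $\delta>0$, take $\xi$ for the null set $Y_1$, independent of $g$. The laws of $g$ and $g+\xi v$ differ by $o(1)$ in total variation. With $g+\xi v$ in place of $g$, the equality fails exactly when $(z+gs)/(vs)+\xi\in Y_1$. This has probability less than $\delta$.
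\end{proof}

In characteristic zero the elements of $\eta B_0$ are small, but their denominators prevent them from being negligible. The Chinese remainder theorem and $n$-dependence allow us to ignore these denominators.

\begin{lemma}\label{lem:denominators}
Fix $e\geq1$. Let $z,s\in K[U]$ and $v\in Uk[U]$ have degree at most $e$, and let the coefficients of $v$ be values of fixed $k$-linear forms at elements of $B_0$. Then with high probability
\[
\chi\bigl(z(\eta)+(g+v(\eta))s(\eta)\bigr)=\chi\bigl(z(\eta)+gs(\eta)\bigr).
\]
\end{lemma}
\begin{proof}
In positive characteristic this follows from (N1) and Lemma \ref{lem:shift}. In characteristic zero, consider the formula $\varphi(x;\mu)$ expressing
\[
\chi\bigl(z(q^2/\mu)+(g+b/\mu^e)s(q^2/\mu)\bigr)\neq\chi\bigl(z(q^2/\mu)+gs(q^2/\mu)\bigr),
\]
where the tuple $x$ consists of $b$, $g$, $q$ and the coefficients of $z$ and $s$. This formula depends only on $e$. Given $\delta>0$, fix $N$ such that Lemma \ref{lem:shatter} applies to progressions of length $N$. Divide the range of $\mu$ into blocks of $N$ consecutive terms, discarding fewer than $N$ terms. Call $\mu$ \emph{bad} for $g$ if the equality in the statement fails at $\eta=q^2/\mu$.

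For a fixed integer $C$ and $q'=q^2/C$ we have $v(q^2/\mu)=q'a_\mu/\mu^e$ with $a_\mu\in\Z$, and $|v(q^2/\mu)|=O(T/q)$. Let $S$ be a block. For each $\sigma\subseteq S$ choose an integer $b_\sigma$ with
\[
0\leq b_\sigma<\prod_{\mu\in S}\mu^e=q^{O(1)},\qquad b_\sigma\equiv[\mu\in\sigma]\,a_\mu\pmod{\mu^e}\quad(\mu\in S).
\]
The differences $q'b_\sigma/\mu^e-[\mu\in\sigma]\,v(q^2/\mu)$ are negligible by (N2). So by Lemma \ref{lem:shift}, with high probability over $g$, the following is true for all $\sigma\subseteq S$ and $\mu\in S$: the formula $\varphi$ with $b=q'b_\sigma$ holds at $\mu$ if and only if $\mu\in\sigma$ and $\mu$ is bad. Then the set of bad elements of $S$ is shattered, and hence has size less than $\delta N$.

The probability of failure is therefore at most $\delta+N/t+o(1)$, and $\delta$ was arbitrary.
\end{proof}

From now on, forms are homogeneous polynomials over $k$ in the variables $\mathbf C=(C_0,\dots,C_d)$. A \emph{random $B$-form} of a given degree has independent coefficients that are uniform on $B$ and independent of $\eta$.

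\begin{lemma}\label{lem:forms}
Fix a perturbation $(c,\tilde c)$ and a degree. Let $F=F_0+F_1$ be a form of that degree, where $F_1$ is a random $B$-form and the coefficients of $F_0$ are values of fixed $k$-linear forms at elements of $B_0$. Then with high probability $\chi(F(\tilde c(\eta)))=\chi(F(c(\eta)))$.
\end{lemma}
\begin{proof}
Write $F=\sum_if_iM_i$, with the monomials $M_i$ in decreasing lexicographic order. Then $M_i(\tilde c)=M_i(c)+\sum_{j>i}A'_{ij}M_j(c)$ with fixed $A'_{ij}\in Uk[U]$. Hence
\[
F(\tilde c)=\sum_j(f_j+v_j)M_j(c),\qquad v_j=\sum_{i<j}f_iA'_{ij}.
\]
Starting from $F(c)$, insert $v_1,v_2,\dots$ in this order. Neither $v_j$ nor any of the terms inserted before it depends on $f_j$. So after conditioning on the $f_i$ with $i\neq j$, Lemma \ref{lem:denominators} applies to the $j$-th step, with $g$ the $j$-th coefficient of $F_1$ and $s=M_j(c)$.
\end{proof}

\subsection{Multiples of a linear form}

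The product of $P(\mathbf C;\zeta)$ and a random form lies in a proper subspace, so Lemma \ref{lem:forms} does not apply to it. For most $\zeta$ we can move it out of that subspace without changing the class of its value.

\begin{lemma}\label{lem:gauss}
Let $\delta>0$. For every large enough progression $S$ there is $m$ with the following property. Let $G$ be a random $B_0$-form of degree $m$, let $E$ be a random $B_1$-form of degree $m+1$, and let $\zeta$ be uniform on $S$, all independent. Then, uniformly in $c\in K^{d+1}$,
\[
\PP\Bigl(\chi\bigl(P(c;\zeta)G(c)+E(c)\bigr)\neq\chi\bigl(P(c;\zeta)G(c)\bigr)\Bigr)\leq\delta+o(1).
\]
\end{lemma}
\begin{proof}
Let $\varphi(f,h;y)$ say that $\chi(f(y)+h(y))\neq\chi(f(y))$, where $f$ and $h$ range over polynomials of degree at most $d$. Let $S$ be large enough for Lemma \ref{lem:shatter}, and take $m$ from Lemma \ref{lem:interpolation}. That lemma gives, for each $\sigma\subseteq S$, a polynomial $\Lambda_\sigma(\mathbf C;X)$ of degree at most $d$ in $X$ such that
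\[
\Lambda_\sigma(\mathbf C;y)=[y\in\sigma]\,E+P(\mathbf C;y)R_{\sigma,y}\qquad(y\in S).
\]
The forms $R_{\sigma,y}$ have degree $m$ and are fixed linear functions of $E$. By (N1) their coefficients are negligible for $B_0$.

Put $f=P(c;X)G(c)$ and $h_\sigma=\Lambda_\sigma(c;X)$. Condition on $E$, and apply Lemma \ref{lem:shift} to the coefficients of $G$ one at a time. With high probability, for all $\sigma\subseteq S$ and $y\in S$,
\begin{align*}
\chi\bigl(f(y)+h_\sigma(y)\bigr)&=\chi\bigl(P(c;y)(G+R_{\sigma,y})(c)+[y\in\sigma]\,E(c)\bigr)\\
&=\chi\bigl(f(y)+[y\in\sigma]\,E(c)\bigr).
\end{align*}
In that event $\varphi$ shatters $\{y\in S:\chi(f(y)+E(c))\neq\chi(f(y))\}$, so this set has size less than $\delta|S|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:perturb}]
Suppose there are $r\geq1$ perturbations. Take $\delta=1/(8r)$, and take $S,G,E,\zeta$ as in Lemma \ref{lem:gauss}, independent of $\eta$ and with $|S|>4|Z_0|$. Put $F=P(\mathbf C;\zeta)G+E$.

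Consider one perturbation, and write $c,\tilde c$ for its values at $\eta$. If $c=0$ then $\tilde c=0$ and there is nothing to prove. Otherwise $G(c)\neq0$ except with probability at most $1/|B_0|$. Lemma \ref{lem:forms} applies to $G$, and it applies to $F$ after conditioning on $G$ and $\zeta$. Lemma \ref{lem:gauss} applies to $c$ and to $\tilde c$ after conditioning on $\eta$. Thus, except with probability $2\delta+o(1)$, we have $\chi(G(\tilde c))=\chi(G(c))\neq0$ and
\[
\chi(P(\tilde c;\zeta))\,\chi(G(\tilde c))=\chi(F(\tilde c))=\chi(F(c))=\chi(P(c;\zeta))\,\chi(G(c)).
\]
Cancelling gives the required equality. The probability that one of the $r$ equalities fails or that $\zeta\in Z_0$ is at most $1/2+o(1)$, which is less than $1$ for large $t$.
\end{proof}

\section{Flat subgroups and valuations}\label{sec:val}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:val}
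Let $H$ be a proper flat subgroup of $K^\times$, for example a proper definable subgroup of finite index. Then there are non-trivial valuations $v_1,\dots,v_r$ on $K$, with $r\geq1$ and all trivial on $k$, such that
\[
1+(\mm_{v_1}\cap\dots\cap\mm_{v_r})\subseteq H.
\]
For each $i$ there is a definable set $D_i$ with $\mm_{v_i}\subseteq D_i\subseteq\OO_{v_i}$. In particular, $K$ has a definable V-topology and the strict order property.
\end{theorem}

The valuation rings will be the localizations of
\[
\OO=\{s\in K: Y_s\text{ is null}\}.
\]
For instance, if $K$ is real closed and $H$ is the positive cone, then $\OO$ is the convex hull of $\Q$.

\begin{lemma}\label{lem:ring}
$\OO$ is a $k$-subalgebra of $K$. It is the directed union of the definable sets
\[
\OO^A=\{s: z+A\not\subseteq Y_s\text{ for all }z\in K\},\qquad A\subseteq k\text{ finite}.
\]
\end{lemma}
\begin{proof}
If $Y_s$ is null, then $s\in\OO^A$ for the set $A$ of values of a suitable $\xi$. If it is not null, it contains a coset of $k$. This proves the second statement.

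We have $1\in\OO$ by flatness. Since $Y_{s+s'}\subseteq Y_s\cup(Y_{s'}-s)$ and $Y_{as}=aY_s$ for $a\in k^\times$, the set $\OO$ is a $k$-subspace. Let $s,s'\in\OO$ with $s\neq0$, and let $\delta>0$. As $Y_{ss'}=sY_{s'}$, there is $\xi'$ with $\PP(z+\xi's\in Y_{ss'})<\delta$ for all $z$. Let $W$ be the union of the sets $Y_{as}\cup(Y_{as}-ss')$ over the values $a$ of $\xi'$. It is null. For $x\notin W$ we have $x\in Y_{ss'}$ if and only if $x+\xi's\in Y_{ss'}$. Take $\xi$, independent of $\xi'$, with $\PP(z+\xi\in W)<\delta$ for all $z$. Then $\PP(z+\xi\in Y_{ss'})<2\delta$ for all $z$, so $ss'\in\OO$.
\end{proof}

The next proposition shows that $\OO$ is large. Each $s\notin\OO$ comes with its own coset $z+k\subseteq Y_s$, and we use Proposition \ref{prop:perturb} to combine many such cosets into a single parameter.

\begin{proposition}\label{prop:mobius}
There is a finite $S\subseteq k$ with $|S|\geq2$ such that for every $a\in K\setminus S$ we have $1/(a-\lambda)\in\OO$ for some $\lambda\in S$.
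\end{proposition}
\begin{proof}
By Lemma \ref{lem:shatter} there is a progression $S=\{\lambda_1,\dots,\lambda_N\}$, $N\geq 2$, that is not shattered by the formula
\[
\varphi(a,e;\lambda):\quad 1+\frac e{a-\lambda}\notin H.
\]
Suppose that $a\notin S$ and $s_j=1/(a-\lambda_j)\notin\OO$ for all $j$. By Remark \ref{rem:null} there are $z_j$ with $z_j+k\subseteq Y_{s_j}\setminus\{0,-s_j\}$.

Let $V$ be the space of polynomials in $k[Z]$ of degree less than $2N$. For $R\in V$, let $\pi_iR\in V$ be congruent to $[i=j]\,R$ modulo $(Z-\lambda_j)^2$ for every $j$. For $\zeta\in k$ and $\eta\in k^\times$, to be chosen later, put
\[
R=\sum_{r<2N}\zeta^rZ^r,\qquad w_i=\eta z_i+\zeta^{2^iN}\quad(1\leq i\leq N).
\]
We have $R(a)\neq0$ for all $\zeta$ outside a finite set $Z_0$. Since $w_i/\eta\in z_i+k$, the elements $w_i$ and $w_i+\eta s_i$ are non-zero and have different images under $\chi$. For $\sigma\subseteq\{1,\dots,N\}$ define
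\[
e_\sigma=\sum_{i\in\sigma}\frac{\eta}{w_i}\cdot\frac{(\pi_iR)(a)}{R(a)}.
\]

Fix $\sigma$ and $j$. Put $z'_j=z_j+[j\in\sigma]\,s_j$ and $z'_i=z_i$ for $i\neq j$, and let $u_i=\eta z'_i+\zeta^{2^iN}$. Thus $u_i=w_i$ for $i\neq j$, and
\begin{equation}\label{eq:bit}
\chi(u_j)\neq\chi(w_j)\iff j\in\sigma.
\end{equation}
Write $\pi_iR=[i=j]\,R+(Z-\lambda_j)^2\rho_i$ and $b=a-\lambda_j$. Then $s_j(\pi_iR)(a)=[i=j]\,s_jR(a)+b\rho_i(a)$. When $j\in\sigma$ we also have $w_j+\eta s_j=u_j$ and $bw_j=bu_j-\eta$. Substituting these identities gives
\begin{equation}\label{eq:key}
(1+s_je_\sigma)\frac{w_j}{u_j}R(a)=R(a)+\sum_{i\in\sigma}\frac{\eta\, b\rho_i(a)}{u_i}-[j\in\sigma]\sum_{i\in\sigma\setminus\{j\}}\frac{\eta^2\rho_i(a)}{u_iu_j}.
\end{equation}

\begin{claim*}
There is a perturbation $(c,\tilde c)$ with $d=2^{N+1}N-1$, not depending on $\zeta$ or $\eta$, such that $P(c(\eta);\zeta)=R(a)\prod_iu_i$ and $P(\tilde c(\eta);\zeta)$ is the right side of \eqref{eq:key} multiplied by $\prod_iu_i$.
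\end{claim*}
\begin{proof}[Proof of the claim]
Each integer in $\{0,\dots,d\}$ is uniquely of the form $r+\sum_{i\in I}2^iN$ with $r<2N$ and $I\subseteq\{1,\dots,N\}$. We use $(r,I)$ as its name. The coefficient of the corresponding power of $\zeta$ in $R(a)\prod_iu_i$ is $c_{r,I}(\eta)$, where
\[
c_{r,I}=a^r\prod_{i\notin I}(Uz'_i).
\]
The polynomials $\rho_i$ and $(Z-\lambda_j)\rho_i$ lie in $V$ and depend linearly on $R$. So each of the remaining terms has the form
\[
\eta^{|J|}\,(\theta R)(a)\prod_{i\notin J}u_i,
\]
where $J\neq\emptyset$ and $\theta\colon V\to V$ is a $k$-linear map not depending on $\zeta$ or $\eta$. Write $\theta Z^r=\sum_{r'}\theta_{rr'}Z^{r'}$. This term contributes nothing to the coefficient $(r,I)$ if $I\cap J\neq\emptyset$. Otherwise it contributes
\[
\eta^{|J|}\sum_{r'<2N}\theta_{rr'}\,c_{r',I\cup J}(\eta).
\]
The integer $(r',I\cup J)$ is larger than $(r,I)$, because $2^iN\geq2N$ for all $i$. So we have a perturbation.
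\end{proof}

Apply Proposition \ref{prop:perturb} to $Z_0$ and the perturbations for all pairs $(\sigma,j)$. For the resulting $\zeta$ and $\eta$, equation \eqref{eq:key} gives $(1+s_je_\sigma)w_j/u_j\in H$ for all $\sigma$ and $j$. By \eqref{eq:bit}, $\varphi(a,e_\sigma;\lambda_j)$ holds if and only if $j\in\sigma$. So $S$ is shattered, a contradiction.
\end{proof}

\begin{lemma}\label{lem:open}
Let $I\subseteq\OO$ be a $k$-subspace that is an intersection of countably many definable sets. Then every unit of $\OO$ that lies in $1+I$ belongs to $H$.
\end{lemma}
\begin{proof}
By saturation and Lemma \ref{lem:ring}, $I\subseteq\OO^A$ for some finite $A\subseteq k$. Let $w\in1+I$ be a unit of $\OO$. Choose $a\in k^\times$ outside the null set $\bigcup_{b\in A}(Y_b\cup Y_{b/w})$. Since $(w-1)a\in I$, there is $b\in A$ with $a+b\notin Y_{(w-1)a}$. Then
\[
\chi(w)\chi(a)=\chi(w)\chi(a+b/w)=\chi(wa+b)=\chi(a+b)=\chi(a).\qedhere
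\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:val}]
We have $\OO\neq K$, as otherwise Lemma \ref{lem:open} with $I=K$ would give $H=K^\times$. The algebra that follows is as in \cite{Joh23}.

Take $S$ from Proposition \ref{prop:mobius}, and let $\pp$ be a maximal ideal of $\OO$. Any $a\in K\setminus S$ equals $(1+\lambda y)/y$ for some $\lambda\in S$ and $y\in\OO$. One of $y$ and $1+\lambda y$ lies outside $\pp$, so $a$ or $1/a$ lies in $\OO_\pp$. Thus $\OO_\pp$ is a valuation ring of $K$ containing $k$. In particular $K$ is the fraction field of $\OO$, so $\pp\neq0$ and $\OO_\pp\neq K$.

Suppose there were distinct maximal ideals $\pp_\lambda$, $\lambda\in S$. The Chinese remainder theorem gives $a\in\OO$ with $a-\lambda\in\pp_\lambda$ for all $\lambda$. Then $a\notin S$, and no $a-\lambda$ is a unit, contrary to the choice of $S$. So $\OO$ has finitely many maximal ideals $\pp_1,\dots,\pp_r$. Let $v_i$ be the valuation with ring $\OO_{\pp_i}$. Then $\OO=\bigcap_i\OO_{v_i}$.

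Choose $e_i\in\pp_i$ outside the other maximal ideals. Then
\begin{equation}\label{eq:loc}
\OO_{v_i}=\{x:\ \exists\, c,u,u'\in\OO\ \ (cx\in\OO\ \wedge\ cu+e_iu'=1)\}.
\end{equation}
So $\OO_{v_i}$ is a countable union of definable sets, and $\mm_{v_i}=\{0\}\cup\{x\neq0:1/x\notin\OO_{v_i}\}$ is a countable intersection of definable sets. Saturation provides $D_i$. Lemma \ref{lem:open} with $I=\bigcap_i\mm_{v_i}$ gives $1+I\subseteq H$.

The sets $cD_i$, $c\in K^\times$, form a basis of neighbourhoods of $0$ for the topology of $v_i$. For non-zero $c\in\mm_{v_i}$, the chain $D_i\supsetneq c^2D_i\supsetneq c^4D_i\supsetneq\cdots$ witnesses the strict order property.
\end{proof}

\section{Henselianity}\label{sec:hens}

Fields are now pure and need not be saturated. Two non-trivial valuations are \emph{independent} if they have no common non-trivial coarsening. Dependence is an equivalence relation. We use the approximation theorem for finitely many pairwise independent valuations \cite[Theorem 2.4.1]{EP}, replacing dependent valuations by a common non-trivial coarsening where necessary.

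A valuation is \emph{$p$-henselian} if it extends uniquely to every Galois extension of $p$-power degree. This property passes to coarsenings and to the valuations induced on their residue fields. A field is \emph{$p$-closed} if it has no cyclic extension of degree $p$.

\begin{fact}\label{fact:val}
Let $K$ be a field. In (1) and (2), $p\neq\ch K$ is a prime and $K$ contains the $p$-th roots of unity.
\begin{enumerate}
\item \cite{Koe} If $\ch Kv\neq p$ and $1+\mm_v\subseteq K^{\times p}$, then $v$ is $p$-henselian.
\item \cite{Koe,JK} If $K$ is not $p$-closed, it has a canonical $p$-henselian valuation $v_K^p$. This valuation is non-trivial if some $p$-henselian valuation is. It refines every $p$-henselian valuation whose residue field is not $p$-closed, and no proper coarsening of it has $p$-closed residue field. If $\sqrt{-1}\in K$, then one formula without parameters defines $v^p_{K'}$ in every $K'\equiv K$.
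\item \cite[Section 4.4]{EP} $K$ has a henselian valuation whose residue field is separably closed or has no non-trivial henselian valuation.
\item \cite[Section 4.4]{EP} If a finite extension of $K$ is not separably closed and has a non-trivial henselian valuation, then $K$ has a non-trivial henselian valuation.
\end{enumerate}
\end{fact}

Let $\KK$ be the class of infinite $n$-dependent fields that do not satisfy (B). If $K\in\KK$ is $\aleph_1$-saturated and $p\neq\ch K$ is prime, then $K^{\times p}$ is flat, by Propositions \ref{prop:scattered} and \ref{prop:charl}.

\begin{lemma}\label{lem:closure}
$\KK$ is closed under ultrapowers, finite extensions, and infinite residue fields of definable valuations.
\end{lemma}
\begin{proof}
All three operations preserve $n$-dependence. For the first two, note that an iterated ultrapower is an ultrapower, and that an ultrapower of a finite extension of $K$ is a finite extension of an ultrapower of $K$. For the third we may assume $\ch Kv=0$. A finite extension $F$ of an ultrapower of $Kv$ is a residue field of a finite extension $L$ of an ultrapower of $K$. If $z\in F$ witnesses (B), then so does any lift of $z$ to $L$.
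\end{proof}

\begin{lemma}\label{lem:one}
Let $K\in\KK$ be $\aleph_1$-saturated and contain the $p$-th roots of unity, where $p\neq\ch K$. If $K^{\times p}\neq K^\times$, then there is a non-trivial valuation $v$ on $K$ with $\ch Kv=\ch K$ and $1+\mm_v\subseteq K^{\times p}$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:val} there are non-trivial valuations $v_1,\dots,v_r$ of residue characteristic $\ch K$, with maximal ideals $\mm_i$, such that $1+\bigcap_i\mm_i\subseteq K^{\times p}$. Take $r\geq1$ minimal. Then the $v_i$ are pairwise independent. Suppose $r\geq2$. By minimality, for $i=1,2$ there is $a_i\notin K^{\times p}$ with $a_i\in1+\mm_j$ for all $j\neq i$.

We have $a_i\notin K^{\times p}(1+\mm_i)$, as otherwise approximation would give $y$ with $a_i/y^p\in1+\bigcap_j\mm_j$. Hence $a_1$ and $a_2$ are linearly independent in $K^\times/K^{\times p}$. Put $L=K(\sqrt[p]{a_1a_2})$. By Kummer theory, $a_1\notin L^{\times p}$.

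Let $w$ be any non-trivial valuation on $L$. Its restriction to $K$ is independent of $v_i$ for some $i\in\{1,2\}$. By approximation there is $y\in K$ that lies in $1+\mm_i$, in $a_i(1+\mm_j)$ for all $j\neq i$, and in $a_i(1+\mm_w)$. Then $y\in1+\bigcap_j\mm_j\subseteq K^{\times p}$, so $a_i\in L^{\times p}(1+\mm_w)$. As $a_1a_2\in L^{\times p}$, in either case
\[
a_1\in L^{\times p}(1+\mm_w).
\]
Now $L$ is an $\aleph_1$-saturated member of $\KK$. By Theorem \ref{thm:val} it has pairwise independent valuations $w_1,\dots,w_s$ with $1+\bigcap_j\mm_{w_j}\subseteq L^{\times p}$. By approximation, $a_1/y^p\in1+\bigcap_j\mm_{w_j}$ for some $y\in L^\times$. So $a_1\in L^{\times p}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $K\in\KK$ contain the $p$-th roots of unity, where $p\neq\ch K$. Let $m\geq1$, and let $w_1,w_2$ be independent non-trivial valuations on $K$. Then the $p^m$-th powers are dense in $K$ for the topology of $w_1$ or for that of $w_2$.
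\end{lemma}
\begin{proof}
Independence and density are first-order properties of $(K,w_1,w_2)$. So we may assume that $K$ is $\aleph_1$-saturated, and clearly also that $K^{\times p}\neq K^\times$. Take $v$ from Lemma \ref{lem:one}. A $p$-th root of an element of $1+\mm_v$ can be moved into $1+\mm_v$ by a root of unity, so $1+\mm_v$ consists of $p^m$-th powers. The valuation $v$ is independent of some $w_i$, and then $1+\mm_v$ is dense for $w_i$.
\end{proof}

Canonical $p$-henselian valuations on finite extensions are used in a similar way for dependent fields in \cite{Jah,HHJ}. Those arguments also use Shelah's theorem on externally definable sets, which is unavailable for $n\geq2$. We therefore pass only to residue fields of definable valuations.

\begin{proposition}\label{prop:hens}
Let $K\in\KK$ contain $\sqrt{-1}$ and the $p$-th roots of unity, where $p\neq\ch K$. If $K$ is not $p$-closed, then $v_K^p$ is non-trivial, definable and henselian.
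\end{proposition}
\begin{proof}
Lemma \ref{lem:one} for an ultrapower of $K$, together with Fact \ref{fact:val}(1) and (2), shows that $w=v_K^p$ is non-trivial and definable. Suppose it has distinct extensions $w_1,w_2$ to a finite Galois extension $L$. They are incomparable. Their rings are localizations of the integral closure of $\OO_w$ in $L$, which is semilocal and definable in $K$ (identifying $L$ with a power of $K$). So they are definable, by a formula as in \eqref{eq:loc}. So is the ring $\{xy:x\in\OO_{w_1},\,y\in\OO_{w_2}\}$ of their finest common coarsening $u$.

The restriction of $u$ to $K$ is a proper coarsening of $w$. Let $F=Ku$ and $F'=Lu$. Then $w$ induces a non-trivial $p$-henselian valuation $\bar w$ on $F$, and $w_1,w_2$ induce independent extensions $\bar w_1,\bar w_2$ of $\bar w$ to the finite extension $F'$. By Lemma \ref{lem:closure}, $F$ and $F'$ belong to $\KK$.

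The field $F$ is not $p$-closed, by Fact \ref{fact:val}(2). So $\ch F\neq p$ by Fact \ref{fact:AS}, and some $x\in F$ is not a $p$-th power. As $\bar w$ extends uniquely to $F(\sqrt[p]x)$, the element $x$ is not a $p$-th power in the henselization $F^h$. Since $\sqrt{-1}\in F$, every polynomial $X^{p^m}-x$ is irreducible over $F^h$ \cite[VI, Theorem 9.1]{Lang}.

Take $p^m>[F':F]$. For $i=1,2$, the henselization of $(F',\bar w_i)$ has degree at most $[F':F]$ over $F^h$, so it contains no $p^m$-th root of $x$. By Hensel's lemma, no element of $F'$ sufficiently $\bar w_i$-close to $x$ is a $p^m$-th power. This contradicts Lemma \ref{lem:dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finite fields satisfy (A). Let $K\in\KK$, take $v$ from Fact \ref{fact:val}(3), and suppose that $F=Kv$ is not finite, separably closed or real closed. Then $F$ has no non-trivial henselian valuation. By the Artin--Schreier theorem, no finite extension of $F$ is separably closed. By Fact \ref{fact:val}(4), none has a non-trivial henselian valuation.

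The residue field of $K(\sqrt{-1})$ has a finite separable extension $F_1$ with a cyclic extension of some prime degree $p$. Lift $F_1$ to an unramified extension $L_1$ of $K(\sqrt{-1})$. The cyclic extension lifts as well, so $p\neq\ch K$ by Fact \ref{fact:AS}. Adjoin the $p$-th roots of unity to $L_1$ to get $L$, and put $F'=Lv$. Since $[F':F_1]<p$, the field $F'$ is not $p$-closed, and hence neither is $L$.

By Fact \ref{fact:val}(2), $v_L^p$ refines $v$. By Proposition \ref{prop:hens} it is henselian, so it induces a henselian valuation on $F'$, which must be trivial. Thus $v=v_L^p$ is definable on $L$, and $F'\in\KK$. By Fact \ref{fact:AS}, $\ch F'\neq p$. Now Proposition \ref{prop:hens} applies to $F'$ and gives a non-trivial henselian valuation on it, a contradiction. This proves that (A) or (B) holds.

Finite, separably closed and real closed fields are dependent. So in case (A) the field $K$ is dependent by Fact \ref{fact:transfer}.

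It remains to see that (A) excludes (B). Property (A) passes to ultrapowers and finite extensions. So let $(L,v)$ be as in (A) with $\ch L=0$, and let $z\in L\setminus\Q$. By Hensel's lemma, $1+p^2\mm_v\subseteq L^{\times p}$.
\begin{itemize}
\item Let $\ch Lv=0$. If $v(z)<0$, then all the $z+a$ lie in one coset of $L^{\times p}$. Otherwise all but at most one of them are units, and the units meet at most two cosets.
\item Let $\ch Lv=\ell>0$. Replacing $z$ by $z+1$ if necessary, assume $v(z)\leq0$. Then $z$ and $z+\ell^3$ lie in the same coset.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Boundedness passes to ultrapowers and finite extensions. By Kummer theory, $L^\times/L^{\times p}$ is finite whenever $L$ is bounded and $p\neq\ch L$. So a bounded field does not satisfy (B), and (1) follows from Theorem \ref{thm:main}.

For (2), suppose that $K$ is not separably closed. Some finite extension of $K$ has a cyclic extension of prime degree $p$, and $p\neq\ch K$ by Fact \ref{fact:AS}. Adjoining the $p$-th roots of unity gives a finite extension $L$ in which $L^{\times p}$ is a proper subgroup of finite index. By Theorem \ref{thm:val}, applied to an ultrapower, $L$ has the strict order property. Hence so does $K$.

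Simple theories do not have the strict order property. Infinite supersimple fields are perfect and bounded \cite{PP}, and large simple fields are bounded \cite{PW}. So (3) and (4) follow from (2).
\end{proof}

\appendix

\section{An interpolation lemma}

We prove the algebraic statement used in Lemma \ref{lem:gauss}. Its point is that the degree in $X$ does not grow with $|S|$. Let $k$ be an infinite field, and recall that $P(\mathbf C;X)=\sum_{i\leq d}C_iX^i$.

\begin{lemma}\label{lem:interpolation}
Let $S\subseteq k$ be finite and let $m$ be large enough. For every $\sigma\subseteq S$ and every form $E\in k[\mathbf C]$ of degree $m+1$, there are $\Lambda\in k[\mathbf C][X]$ of degree at most $d$ in $X$ and forms $R_y$ of degree $m$ such that
\[
\Lambda(\mathbf C;y)=[y\in\sigma]\,E+P(\mathbf C;y)R_y\qquad\text{for all }y\in S.
\]
They can be chosen to depend linearly on $E$.
\end{lemma}
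\begin{proof}
Fix $\sigma$. Let $I$ be the set of $E\in k[\mathbf C]$ for which some $\Lambda$ of degree at most $d$ in $X$ satisfies $\Lambda(\mathbf C;y)\equiv[y\in\sigma]\,E$ modulo $P(\mathbf C;y)$ for all $y\in S$. This is an ideal.

Let $\lambda\in k\setminus S$. The polynomial $P^*(Y)=Y^dP(\mathbf C;\lambda+1/Y)$ has degree $d$ in $Y$ and leading coefficient $P(\mathbf C;\lambda)$. Choose $\iota\in k[Y]$ with
\[
\iota\bigl(1/(y-\lambda)\bigr)=[y\in\sigma]\,(y-\lambda)^{-d}\qquad(y\in S).
\]
Division with remainder gives $P(\mathbf C;\lambda)^e\iota=QP^*+\rho$ for some $e$ and some $Q,\rho\in k[\mathbf C][Y]$ with $\deg_Y\rho<d$. Put $\Lambda=(X-\lambda)^d\rho(1/(X-\lambda))$. For $y\in S$ we get
\[
\Lambda(\mathbf C;y)=[y\in\sigma]\,P(\mathbf C;\lambda)^e-Q\bigl(1/(y-\lambda)\bigr)P(\mathbf C;y).
\]
Thus $I$ contains a power of $P(\mathbf C;\lambda)$.

For $d+1$ distinct values of $\lambda$, the $P(\mathbf C;\lambda)$ form a basis of the linear forms. Hence $I$ contains all forms of large enough degree. Taking homogeneous parts in $\mathbf C$ makes each $R_y$ a form of degree $m$. For linearity, make the choices for monomials $E$ and extend.
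\end{proof}

\end{document}
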